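\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\dq}{\mathfrak d}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On spectral measures of higher Lam\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher Lam\'e operator has the form $\dq=Q\frac{d^k}{dz^k}+\sum_{i<k}P_i\frac{d^i}{dz^i}$, where $\deg Q=k+r$ and $\deg P_i\le i+r$. For large $n$ there are $\binom{n+r}{r}$ Van Vleck polynomials $V$ for which $\dq+V$ annihilates a polynomial of degree $n$. We prove, for all $k\ge2$, $r\ge1$ and all complex coefficients, that the normalized Van Vleck polynomials equidistribute with respect to a measure depending only on $Q$. This settles conjectures of Shapiro--Takemura--Tater ($k=2$) and Holst--Shapiro (any $k$). When $Q$ has simple roots we find the support and the density of the limit in terms of shortest geodesics of the metric $|V/Q|^{1/k}|dz|$.
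\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix integers $k\ge2$ and $r\ge1$, and put $l=k+r$. A (non-degenerate) \emph{higher Lam\'e operator} is an operator
\begin{equation}\label{eq:op}
\dq=Q(z)\frac{d^k}{dz^k}+\sum_{i=0}^{k-1}P_i(z)\frac{d^i}{dz^i},
\end{equation}
where $Q$ is a monic polynomial of degree $l$ and $\deg P_i\le i+r$. The case $k=2$ gives the generalized Lam\'e equation, and $k=2$, $r=1$ gives the Heun equation. Let $\lambda_n$ be the coefficient of $z^{n+r}$ in $\dq z^n$, and let $Pol_r\simeq\bC^r$ be the space of monic polynomials of degree $r$.

\begin{problem}[Heine--Stieltjes]
Given $\dq$ and $n$, find all $V\in Pol_r$ such that the equation $\dq S=\lambda_nVS$ has a monic polynomial solution $S$ of degree $n$.
\end{problem}

Such $V$ and $S$ are called (normalized) \emph{Van Vleck} and \emph{Stieltjes} polynomials. Let $\Delta_Q$ be the convex hull of the roots of $Q$. The following is due to Shapiro \cite{Sh1}.

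\begin{theorem}\label{th:known}
For all large $n$ there are $N_n=\binom{n+r}{r}$ Van Vleck polynomials, counted with multiplicity. Their roots, and the roots of their Stieltjes polynomials, approach $\Delta_Q$ as $n\to\infty$.
\end{theorem}

We recall the multiplicities in \S\ref{s:comp}. Giving mass $1/N_n$ to each Van Vleck polynomial, we obtain a probability measure $\mu_n=\mu_{n,\dq}$ on $Pol_r$. For $r=1$ this is the root-counting measure of the \emph{spectral polynomial}, whose roots are those of the $n+1$ Van Vleck polynomials.

\begin{problem}
Do the measures $\mu_n$ have a weak limit, and what is it?
\end{problem}

For the Heun equation the answer is the main theorem of Shapiro, Takemura and Tater \cite{STT}; see also \cite{BSh,MFR1}. They conjectured that for $k=2$ and any $r$ the limit exists and depends only on $Q$ \cite[Conjecture 1]{STT}. Holst and Shapiro \cite{HSh} made the same conjecture for all $k$. For $k=2$, the classical real case is treated in \cite{MFS}. For $k=2$ and complex $Q$, Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR1,MFR2} described the limits of Van Vleck polynomials through critical measures and derived Bohr--Sommerfeld conditions for them. For $r=1$ and any $k$, Shapiro \cite{Sh2} recently proved that the holomorphic moments of $\mu_n$ converge, and deduced the convergence of $\mu_n$ when the roots of $Q$ are collinear.

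We prove both conjectures. The description of the limit uses the following flat geometry. Let $X$ be the set of pairs $p=(Q,V)\in Pol_l\times Pol_r$ such that $QV$ has only simple roots. For $p\in X$ put
$$\omega=\bigl(V(z)/Q(z)\bigr)^{1/k}dz .$$
Near infinity one branch of $\omega$ has a primitive $W=\log z+O(1/z)$. It identifies a neighborhood of infinity, with the metric $|\omega|$, with a half-cylinder of circumference $2\pi$. For $z\in\bC$ and large $c$ the number
$$u_p(z)=c-\dist_{|\omega|}\bigl(z,\{\Re W=c\}\bigr)$$
does not depend on $c$.

\begin{definition}
A \emph{ray} from $z$ is a path $\gamma:[0,\infty)\to\bC$, parametrized by $|\omega|$-length, with $\gamma(0)=z$ and $u_p(\gamma(t))=u_p(z)+t$. In other words, it is a shortest path from $z$ to infinity. Its initial direction is an \emph{exit} of $z$. The pair $p\in X$ is \emph{admissible} if every root of $V$ has at least two exits. If $Q$ has simple roots, $\Gamma_Q\subset Pol_r$ denotes the closure of the set of $V$ such that $(Q,V)$ is admissible.
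\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
{\rm(i)} For every operator \eqref{eq:op} the measures $\mu_n$ converge weakly to a probability measure $\mu_Q$ which depends only on $Q$. The convergence is locally uniform in $\dq$, and $\mu_Q$ is continuous in $Q$.

\noindent{\rm(ii)} If $Q$ has simple roots, then $\supp\mu_Q=\Gamma_Q$.
\end{theorem}

To give the density, let $p_0$ be admissible, let $v_1,\dots,v_r$ be the roots of $V$, and number the exits of $v_j$ by $s=0,\dots,s_j-1$. For each exit choose a ray, continue $W$ backwards along it, and let $\pi_{j,s}$ be the value obtained at $v_j$. This abelian integral is a holomorphic function of $p$ near $p_0$; see \S\ref{s:rays} for details. Put
$$g_j=\max_s\Re\pi_{j,s},\qquad dd^c=\tfrac{i}{\pi}\partial\bar\partial .$$

\begin{theorem}\label{th:density}
Let $Q$ have simple roots.
\begin{enumerate}
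\item The measure $\mu_Q$ does not charge pluripolar sets. In particular, it is carried by the $V$ for which $(Q,V)$ is admissible.
\item Near any such $V$ one has $\mu_Q=r!\,dd^cg_1\wedge\dots\wedge dd^cg_r$.
\item If every root of $V$ has exactly two exits, then the periods $F_j=\pi_{j,1}-\pi_{j,0}$ are local coordinates on $Pol_r$ at $V$. Near $V$ the set $\Gamma_Q$ is the manifold $\Re F_1=\dots=\Re F_r=0$, and on it
\begin{equation}\label{eq:density}
\mu_Q=\frac{r!}{(2\pi)^r}\,|d\Im F_1\wedge\dots\wedge d\Im F_r| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:heun}
Let $r=1$, let $Q$ have simple roots, and put $G(t)=u_{(Q,z-t)}(t)$. The root-counting measures of the spectral polynomials converge to $\frac1{2\pi}\Delta G$. The support of the limit consists of the roots of $Q$ and of the points $t$ which have at least two exits for the pair $(Q,z-t)$. Away from the roots of $Q$ it is locally a finite union of analytic arcs, and all roots of $Q$ lie in one of its connected components.
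\end{corollary}

For a measure $\nu$ on $\bC$ write $C_\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta}$ and $u_\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$. By \cite{BR,HSh}, limits of the root-counting measures of Stieltjes polynomials satisfy
\begin{equation}\label{eq:alg}
C_\nu^k=V/Q\quad\text{almost everywhere in }\bC .
\end{equation}
Let $\K$ be the set of all $(Q,V)\in Pol_l\times Pol_r$ for which \eqref{eq:alg} is satisfied by a compactly supported probability measure, and let $K_Q$ be its fiber over $Q$. Holst and Shapiro proved that this measure is unique and asked when it exists. For simple roots the answer is as follows.

\begin{theorem}\label{th:crit}
A pair $p\in X$ belongs to $\K$ if and only if it is admissible. In that case the only solution of \eqref{eq:alg} is $\nu_p=\frac1{2\pi}\Delta u_p$.
\end{theorem}

\begin{remark}
We prove Theorem~\ref{th:crit} first and Theorem~\ref{th:main} last. The main idea is to let the operator vary. An energy identity shows that the measures $\mu_{n,\dq}$ are equicontinuous in $\dq$ (\S\ref{s:comp}). Their limits are slices of a closed positive current supported on $\K$. Such currents are very rigid (\S\ref{s:cur}), and this reduces the problem to polynomials $Q$ with real roots (\S\ref{s:real}). Currents of this type are the horizontal currents of \cite{DS}, and the formula in Theorem~\ref{th:density}(2) is analogous to that for the bifurcation measure in polynomial dynamics \cite{DF}. Standard facts on currents and plurisubharmonic (psh) functions can be found in \cite[Ch.~III]{De}.
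\end{remark}

\section{Proving Theorem~\ref{th:crit} and describing $\K$ locally}\label{s:rays}

We use a result of Bergkvist and Rullg\aa rd \cite[Corollary 1]{BR}: a subharmonic function on a convex domain, whose gradient takes values in a finite set almost everywhere, is the maximum of finitely many affine functions. Call a point \emph{regular} if it is neither a zero nor a pole of $V/Q$. If $\nu$ satisfies \eqref{eq:alg}, then near a regular point, in the flat coordinate $w=\int\omega$,
\begin{equation}\label{eq:max}
u_\nu\ \text{is the maximum of finitely many functions }\Re(\zeta w)+\mathrm{const},\quad\zeta^k=1 .
\end{equation}

\begin{lemma}\label{lm:hull}
If $\nu$ satisfies \eqref{eq:alg}, then $\supp\nu$ and the roots of $V$ lie in $\Delta_Q$. Consequently $\K$ is closed and its fibers are locally uniformly bounded.
\end{lemma}

\begin{proof}
Suppose that $\supp\nu\not\subset\Delta_Q$. After a rotation, a point $x\in\supp\nu$ with maximal imaginary part lies strictly above all roots of $Q$. The poles of $V/Q$ belong to $\supp\nu$, so $\nu$ has positive mass strictly below $x$. Hence
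\begin{equation}\label{eq:refl}
u_\nu(x+i\eps)-u_\nu(x-i\eps)\ge c\eps
\end{equation}
for some $c>0$ and all small $\eps>0$. This is impossible if $V(x)=0$, since then $\nabla u_\nu\to0$ at $x$.

So $x$ is regular, and at least two functions $h_1,h_2$ in \eqref{eq:max} equal $u_\nu$ at $x$. On a half-disc above $x$ the potential is harmonic, so we may assume that it equals $h_1$ there. Then $\nabla h_1-\nabla h_2$ is vertical at $x$. The two gradients are distinct and have equal length, so $\partial_yh_2=-\partial_yh_1$ at $x$. Thus $u_\nu(x-i\eps)\ge h_2(x-i\eps)=u_\nu(x+i\eps)+o(\eps)$, contradicting \eqref{eq:refl}.

The claim about $V$ follows because $C_\nu\ne0$ outside $\Delta_Q$. Closedness follows because weak convergence of measures on a fixed compact set implies $L^1_{loc}$-convergence of their Cauchy transforms.
\end{proof}

In the rest of this section $p\in X$. The metric $|\omega|$ is locally Euclidean, with cone angle $2\pi(1-1/k)$ at the roots of $Q$ (the \emph{poles}) and $2\pi(1+1/k)$ at the roots of $V$ (the \emph{zeros}). A direction is \emph{special} if $\omega^k$ is positive on it. At every point the special directions are spaced by the angle $2\pi/k$.

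Rays exist from every point. Being shortest, they are straight at regular points, do not pass through poles, and make angles at least $\pi$ on both sides when they pass through a zero. They end as lines $\Im W=\mathrm{const}$, which are special. The function $u_p$ depends continuously on $p$, and limits of rays are rays. We say that a zero is \emph{higher} than another if $u_p$ is larger at it.

\begin{lemma}\label{lm:special}
Suppose that every zero which lies on a ray from $z$ and differs from $z$ has at least two exits. Then all rays from $z$ are special. If one of them passes through a zero $v$, then $v$ has exactly two exits, and they determine the direction of arrival. One exit continues the ray with angle $\pi$ on the left, and the other with angle $\pi$ on the right.
\end{lemma}

\begin{proof}
By induction, starting with the highest zeros, we may assume that the exits of $v$ are special. An arriving ray can be continued by any ray from $v$. So no exit lies in the open arc of length $2\pi$ centered at the direction from which the ray arrives. The complementary arc has length $2\pi/k$, so the exits are its two endpoints. Since the angle on one side is $\pi$, the arriving segment is special.
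\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $\nu$ satisfy \eqref{eq:alg}. Then $u_\nu$ is continuous, is $1$-Lipschitz for $|\omega|$, and equals $\Re W$ near infinity. Hence $u_\nu\ge u_p$. Almost every point is a point of differentiability of $u_\nu$ and lies on no special straight line issuing from a zero or a pole. From such a point, the straight line in the direction of the gradient continues indefinitely. By \eqref{eq:max}, $u_\nu$ is convex along it, so its slope remains $1$. This gives $u_\nu\le u_p$ almost everywhere, and therefore $u_\nu=u_p$.

Suppose that a zero $v$ has a single exit. Take a closed sector at $v$ whose directions make angles greater than $\pi$ with this exit on both sides. As $z\to v$ in the sector, the rays from $z$ approach rays from $v$. Being shortest, they must then pass through $v$. So $u_p=u_p(v)-\dist_{|\omega|}(\cdot,v)$ in the sector near $v$, and this function is not subharmonic. Thus $p$ is admissible.

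Conversely, let $p$ be admissible. All rays are special by Lemma~\ref{lm:special}, so $(2\partial_zu_p)^k=V/Q$ wherever $u_p$ is differentiable. Let $z_0$ be regular. Choose an exit of $z_0$ and a flat coordinate $w$ with $w(z_0)=0$ in which this exit is the positive direction. Continue it to the ray which has angle $\pi$ on the left at every zero. Nearby parallel lines on its left meet no cone points, and they show that $u_p\ge u_p(z_0)+\Re w$ on that side. The same argument works on the right. So $u_p$ has the sub-mean value property at regular points. Being continuous, it is subharmonic in $\bC$. Since $u_p=\log|z|+o(1)$ at infinity, it is the potential of a probability measure satisfying \eqref{eq:alg}.
\end{proof}

Fix an admissible $p_0$. By Lemma~\ref{lm:special} there are finitely many rays from the zeros. For a ray $\gamma$ from $v_j$ and for $p$ near $p_0$, let $\pi_\gamma(p)$ be the value at $v_j(p)$ of the continuation of $W$ backwards along $\gamma$. Any zero on the way is bypassed on the side where $\gamma$ has angle $\pi$. The function $\pi_\gamma$ is holomorphic, and $\Re\pi_\gamma(p_0)=u_{p_0}(v_j)$. As in \S1, choose one ray $\gamma_{j,s}$ for each exit, and put
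$$\pi_{j,s}=\pi_{\gamma_{j,s}},\qquad x_{j,s}=\pi_{j,s}-\pi_{j,0}.$$
Two rays with the same exit can separate only at a higher zero $v_i$ with $s_i=2$. By induction, any ray $\gamma$ from $v_j$ with exit number $s$ satisfies
\begin{equation}\label{eq:int}
\pi_\gamma-\pi_{j,s}\in2\pi\sqrt{-1}\,\mathbb Z+\sum\mathbb Z\,x_{i,1},
\end{equation}
where the sum is over the zeros $v_i$ higher than $v_j$ with $s_i=2$.

\begin{lemma}\label{lm:local}
A pair $p$ near $p_0$ is admissible if and only if, for every $j$, the maximum $\max_s\Re\pi_{j,s}(p)$ is attained at least twice. In that case the maximum equals $u_p(v_j)$, and the exits of $v_j(p)$ correspond to the indices where it is attained.
\end{lemma}

\begin{proof}
Order the zeros by their heights at $p_0$. Suppose that for every zero higher than $v_j$ the maximum is attained twice and there are at least two exits for $p$. It is enough to prove the last sentence of the lemma for $v_j$ under this assumption. The equivalence then follows by considering the highest zero at which one of the two conditions fails.

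Exit number $s$ deforms to a special direction at $v_j(p)$. Follow the straight line of the metric of $p$ in this direction. If it hits a zero, continue it with angle $\pi$ on either side. By Lemma~\ref{lm:special}, it stays close to some ray $\gamma$ of $p_0$ with exit number $s$, passes the zeros on the sides prescribed for $\gamma$, and ends as a line $\Im W=\mathrm{const}$. Far along it, $\Re W$ minus the length traversed equals $\Re\pi_\gamma(p)$. By \eqref{eq:int} and our assumption, this number is $\Re\pi_{j,s}(p)$.

On the other hand, every ray of $p$ from $v_j(p)$ is close to a ray of $p_0$, so it can meet only higher zeros. By Lemma~\ref{lm:special} it is one of the lines just described. The claim follows.
\end{proof}

The next lemma is an instance of period coordinates for $k$-differentials, cf.\ \cite{BCGGM}. We give a direct proof.

\begin{lemma}\label{lm:indep}
The differentials of the functions $x_{j,s}$, $1\le j\le r$, $1\le s<s_j$, are linearly independent on $X$ at $p_0$.
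\end{lemma}

\begin{proof}
Put $\nu=\nu_{p_0}$ and $C=C_\nu$. We need two facts.

(a) \emph{The set $\bC\setminus\supp\nu$ is connected.} By \eqref{eq:max}, regular interior points of rays are not in $\supp\nu$. By Lemma~\ref{lm:special}, the points having a ray through a zero lie on finitely many arcs. Every other point of $\bC\setminus\supp\nu$ is joined to infinity within this set by its ray.

(b) \emph{Every component $P$ of $\bC\setminus\bigcup\gamma_{j,s}$ meets $\supp\nu$.} Take $z\in P\setminus\supp\nu$ lying on none of the finitely many rays from zeros and poles, and follow the field $-\nabla u_\nu$ from $z$. The reversed path is the beginning of a ray through $z$, so it cannot reach the boundary of $P$. Since $u_\nu$ is bounded below, it reaches $\supp\nu$.

Suppose now that $\sum c_{j,s}\,d\pi_{j,s}=0$, where $\sum_sc_{j,s}=0$ for each $j$. Consider the locally finite cycle $\Gamma=\sum c_{j,s}\gamma_{j,s}$ and the function
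$$H(x)=\int_\Gamma\frac{C(z)\,dz}{z-x}.$$
Write $C'/C=\sum_b\eps_b/(z-b)$, where $b$ runs over the roots of $QV$ and $\eps_b=\pm1/k$. These roots are local coordinates on $X$, and $\partial\pi_\gamma/\partial b=\eps_b\int_\gamma C\,dz/(z-b)$. So $H(b)=0$ for all $b$, the integrals being absolutely convergent. Since $C$ vanishes at the zeros and at infinity, integration by parts gives
$$H'(x)=\int_\Gamma\frac{C'(z)\,dz}{z-x}=\sum_b\eps_b\frac{H(x)-H(b)}{x-b}=\frac{C'(x)}{C(x)}H(x).$$

Let $\Lambda$ be a locally constant function off the rays whose jumps are the weights of $\Gamma$. By the Plemelj formula, $H-2\pi i\Lambda C$ is holomorphic in $\bC\setminus\supp\nu$. It satisfies the same differential equation as $C$, so by (a) we have $H=(c+2\pi i\Lambda)C$ almost everywhere, for a constant $c$. In each component $P$ the function $H$ is holomorphic, while $C$ is not, by (b). Hence $c+2\pi i\Lambda\equiv0$, that is, $\Gamma=0$.

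If some $c_{j,s}\ne0$, choose one with $v_j$ lowest. Then no other ray of $\Gamma$ covers the initial segment of $\gamma_{j,s}$, so $\Gamma\neq0$. This is a contradiction.
\end{proof}

\section{On the dependence of $\mu_n$ on the operator}\label{s:comp}

Let $\dq$ range over a compact subset of the affine space of operators \eqref{eq:op}, and let $n$ be large. The letter $c$ denotes positive constants which are uniform on this subset. Since $\lambda_m$ is a monic polynomial of degree $k$ in $m$, we have $|\lambda_n-\lambda_{n-j}|\ge jn^{k-1}/c$ for $1\le j\le n$. So for every $V\in Pol_r$ there is a unique monic $S$ of degree $n$ such that
$$R_n(\dq,V):=\dq S-\lambda_nVS$$
has degree less than $r$. The coefficients of $S$ are found recursively and are holomorphic in $(\dq,V)$. For $V$ in a bounded set, the recursion bounds the coefficient of $z^{n-j}$ by $(cn)^j/j!$. Viewing $R_n$ as a vector in $\bC^r$, we get
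\begin{equation}\label{eq:upper}
\|R_n\|\le e^{cn}.
\end{equation}
The Van Vleck polynomials are the zeros of $R_n(\dq,\cdot):\bC^r\to\bC^r$, counted with their multiplicities as zeros of this map. Let $\nu_S$ denote the root-counting measure of $S$.

The next two lemmas adapt arguments of \cite{BR,Sh1,HSh} to allow a varying operator and a small remainder.

\begin{lemma}\label{lm:bound}
If $\|R_n(\dq,V)\|\le1$, then the roots of $S$ and $V$ lie in a fixed disc.
\end{lemma}

\begin{proof}
Fix $\rho_1\ge1$ such that $|Q|\ge|z|^l/2$ for $|z|\ge\rho_1$. Let $\rho$ be the maximum of $\rho_1$ and the moduli of the roots of $S$. On $|z|=2\rho$ we have $|S|\ge1$ and $|S^{(i)}/S|\le(n/\rho)^i$. Hence $|V|\le c\rho^r$ for $|z|\le2\rho$, and it remains to bound $\rho$.

Suppose that $\rho=|z_0|$ with $S(z_0)=0$. By the Gauss--Lucas theorem, $|S^{(i)}|\le\frac{2|z|}{n-i}|S^{(i+1)}|$ for $|z|\ge\rho$. So on the segment $[z_0,2z_0]$ the term $QS^{(k)}$ dominates $\dq S$, and $|\dq S|\ge n^{k-1}\rho^{r+1}|S'|/c$. The definition of $R_n$ then gives $|S'|\le c(n|S|/\rho+1)$ on this segment. By Gronwall's inequality, $\rho^n\le|S(2z_0)|\le\rho e^{cn}$, so $\rho$ is bounded.
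\end{proof}

Thus the solutions $V$ of $R_n(\dq,V)=w$, $\|w\|<1$, form a finite branched covering of the space of parameters $(\dq,w)$. Its degree is $N_n$. Indeed, for $\dq=z^l\frac{d^k}{dz^k}$ the components of $R_n$ are weighted homogeneous of degrees $n+1,\dots,n+r$ in variables of weights $1,\dots,r$, and B\'ezout's theorem applies.

\begin{lemma}\label{lm:limit}
Let $n\to\infty$ along a subsequence. Suppose that $\dq_n\to\dq$ and $V_n\to V$, and that the corresponding measures $\nu_{S_n}$ converge to $\nu$. Then \eqref{eq:alg} holds in each of the following cases:
\begin{enumerate}
\item $R_n(\dq_n,V_n)=0$;
\item $Q$ has simple roots and $\|R_n(\dq_n,V_n)\|\le e^{-an}$, where $a=a(\dq)$ is a sufficiently large constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which the root-counting measures of $S_n^{(i)}$, $0\le i\le k$, converge. Denote the potentials and Cauchy transforms of the limits by $u_i$ and $C_i$. We may assume that the potentials and Cauchy transforms converge almost everywhere. In particular, $S_n^{(i+1)}/(nS_n^{(i)})\to C_i$.

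Put $E=\bC$ in case (1) and $E=\{u_\nu>-a\}$ in case (2). Dividing the definition of $R_n$ by $\lambda_nS_n$, we get $C_0\cdots C_{k-1}=V/Q$ a.e.\ on $E$. Hence $C_i\ne0$ for $i<k$, and
$$u_{i+1}-u_i=\lim\tfrac1n\log\bigl|S_n^{(i+1)}/(nS_n^{(i)})\bigr|=0$$
a.e.\ on $E$. Sobolev functions which agree on a set have the same gradient a.e.\ on it. So $C_\nu^k=V/Q$ a.e.\ on $E$.

In case (2) it follows that the gradient of $\max(u_\nu,-a)$ is at most $|V/Q|^{1/k}$, which is bounded in $L^3_{loc}$ independently of $a$. This function is nonnegative outside a fixed disc. By Morrey's inequality it is bounded below by a constant $-a_0$ independent of $a$. For $a>a_0$ the set $E$ therefore has full measure.
\end{proof}

Let $\sigma_\eps$ be the uniform probability measure on the circle $|z|=\eps$, let $\delta(z)$ be the distance from $z$ to the set of roots of $Q$, and let $dA$ be the area measure. Put
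\begin{align*}
I_\eps(\nu)&=\iint\log|x-y|\,d(\nu*\sigma_\eps)(x)\,d(\nu*\sigma_\eps)(y),\\
A_\eps(V)&=\lim_{\rho\to\infty}\Bigl(\int_{|z|<\rho,\ \delta(z)>\eps}|V/Q|^{2/k}dA-2\pi\log\rho\Bigr).
\end{align*}
The functional $I_\eps$ is the double integral against $\nu$ of a continuous subharmonic function of $x-y$. So $I_\eps(\nu_S)$ is a symmetric continuous psh function of the roots of $S$, and hence a continuous psh function of $(\dq,V)$. The function $A_\eps$ is psh too. The key point is that on $\K$ the functions $A_\eps$ and $2\pi I_\eps$ nearly cancel.

\begin{lemma}\label{lm:energy}
If $\nu$ satisfies \eqref{eq:alg}, then $A_\eps(V)+2\pi I_\eps(\nu)$ is bounded by a constant depending only on $l$, and it tends to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $C=C_\nu$ and $C^\eps(z)=C_{\nu*\sigma_\eps}(z)=\int_{|\zeta-z|>\eps}\frac{d\nu(\zeta)}{z-\zeta}$. Green's formula gives $\int_{|z|<\rho}|C^\eps|^2dA=2\pi\log\rho-2\pi I_\eps(\nu)+o(1)$. Therefore
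$$A_\eps+2\pi I_\eps=\int_{\delta>\eps}\bigl(|C|^2-|C^\eps|^2\bigr)dA-\int_{\delta\le\eps}|C^\eps|^2dA .$$
The function $|C|=|V/Q|^{1/k}$ is subharmonic off the roots of $Q$, and its mean over any disc of radius $\rho$ is at most $2/\rho$. So $|C|\le2/\delta$. Since $C^\eps=C*\sigma_\eps$ and $|C^\eps|\le1/\eps$, we get $|C|+|C^\eps|\le6/\delta$ where $\delta>\eps$. Also $|C-C^\eps|(z)\le\int_{|\zeta-z|\le\eps}d\nu(\zeta)/|z-\zeta|$. By Fubini's theorem the first integral is at most
$$24\pi\int_{\delta(\zeta)>0}\min\bigl(1,\eps/\delta(\zeta)\bigr)\,d\nu(\zeta)$$
in absolute value. If $Q(b)=0$ and $|z-b|\le\eps$, then $|C^\eps(z)|\le\int_{\zeta\ne b}\min(1/\eps,2/|\zeta-b|)\,d\nu(\zeta)$. So the second integral is at most
$$2\pi\sum_{Q(b)=0}\int_{\zeta\ne b}\min\bigl(1,\eps/|\zeta-b|\bigr)\,d\nu(\zeta).$$
Both expressions are bounded and tend to $0$ by dominated convergence.
\end{proof}

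Call the functionals $I_\eps(\nu)$ and the continuous psh functions of $V$ \emph{test functions} of the pair $(V,\nu)$.

\begin{lemma}\label{lm:compare}
Fix $Q$. Let $m$ and $m'$ be probability measures on the compact set of pairs $(V,\nu)$ satisfying \eqref{eq:alg}. If $\int\psi\,dm\le\int\psi\,dm'$ for all test functions $\psi$, then $m$ and $m'$ have the same projection to $Pol_r$.
\end{lemma}

\begin{proof}
The function $\phi(z)=\int|V(z)|^{2/k}d(m'-m)$ is continuous and nonnegative. By Lemma~\ref{lm:energy},
$$\int_{\delta>\eps}\frac{\phi\,dA}{|Q|^{2/k}}=\int A_\eps\,d(m'-m)=-2\pi\int I_\eps\,d(m'-m)+o(1)\le o(1).$$
Hence $\phi\equiv0$. For large $\rho$, the function $\psi(V)=\int_{|z|=\rho}|V(z)|^{2/k}|dz|$ is psh on $Pol_r$, and it is smooth and strictly psh near $K_Q$. We have shown that $\int\psi\,d(m'-m)=0$. If $f$ is smooth with compact support near $K_Q$, then $M\psi\pm f$ are psh for large $M$. It follows that $\int f\,d(m'-m)=0$.
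\end{proof}

Let $m_{n,\dq,w}$ be the probability measure which gives mass $1/N_n$ to the pair $(V,\nu_S)$ for each solution of $R_n(\dq,V)=w$. These measures live on a compact metrizable space. Sums of psh functions over the fibers of a finite branched covering are psh. So for each test function $\psi$,
\begin{equation}\label{eq:psh}
(\dq,w)\mapsto\int\psi\,dm_{n,\dq,w}\quad\text{is continuous and psh.}
\end{equation}

\begin{proposition}\label{pr:equi}
Every subsequence of $\{\mu_{n,\dq}\}$ has a further subsequence which converges for all $\dq$, locally uniformly. The limit is continuous in $\dq$, depends only on $Q$, and is supported on $K_Q$.
\end{proposition}

\begin{proof}
Let $\dq_n\to\dq$ along some subsequence. Passing to a further subsequence, assume that $m_{n,\dq_n,0}\to m$. Assume also that, for each $\rho=1,\frac12,\frac13,\dots$, the averages of $m_{n,\cdot,0}$ over the ball of radius $\rho$ about $\dq$ converge to some $m^\rho$. Averages over the balls about $\dq_n$ have the same limits. Let $m'$ be a limit point of $m^\rho$ as $\rho\to0$.

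By \eqref{eq:psh}, $\int\psi\,dm\le\int\psi\,dm'$ for all test functions. By Lemma~\ref{lm:limit}, both measures are carried by solutions of \eqref{eq:alg} for the leading coefficient of $\dq$. So they have the same projection to $Pol_r$, by Lemma~\ref{lm:compare}. The measure $m'$ does not depend on the points $\dq_n$, and therefore $\mu_{n,\dq_n}-\mu_{n,\dq}\to0$. This is equicontinuity, and the Arzel\`a--Ascoli theorem applies.

The limit is supported on $K_Q$ by Lemma~\ref{lm:limit}. For fixed $Q$, the integral of a continuous psh function against the limit is thus a bounded psh function of the coefficients of $P_0,\dots,P_{k-1}$, hence a constant. Every smooth compactly supported function is a difference of psh functions, so the limit depends only on $Q$.
\end{proof}

We call any family $\{\mu_Q\}$ obtained in this way a \emph{limit family}.

\begin{proposition}\label{pr:polar}
If $Q$ has simple roots, then in any limit family $\mu_Q$ does not charge pluripolar sets.
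\end{proposition}

\begin{proof}
Fix $\dq$ with leading coefficient $Q$, and take $a$ from Lemma~\ref{lm:limit}. Let $m_n'$ be the average of $m_{n,\dq,w}$ over the sphere $\|w\|=e^{-an}$. By \eqref{eq:psh} and Lemmas~\ref{lm:limit} and~\ref{lm:compare}, the projections of $m'_n$ to $Pol_r$ converge to $\mu_Q$ along the subsequence defining the family. These projections are
$$\frac{n^r}{N_n}(dd^cG_n)^r,\qquad G_n=\max\bigl(\tfrac1n\log\|R_n(\dq,\cdot)\|,-a\bigr).$$
By \eqref{eq:upper}, the psh functions $G_n$ are uniformly bounded on a large ball $B$. The Chern--Levine--Nirenberg inequality gives $\int|\phi|\,d\mu_Q\le c\|\phi\|_{L^1(B)}$ for continuous psh $\phi$. By monotone approximation, every psh function $\phi\not\equiv-\infty$ is $\mu_Q$-integrable.
\end{proof}

\section{On the case of real roots}\label{s:real}

\begin{proposition}\label{pr:real}
Let $Q$ have real simple roots, and let $(Q,V_0)$ be admissible. Then every zero has exactly two exits, and the functions $F_j=x_{j,1}$ are local coordinates on $Pol_r$ at $V_0$. For every limit family, \eqref{eq:density} holds near $V_0$.
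\end{proposition}

\begin{proof}
\emph{Step 1. The geometry.} Let $V\in K_Q$. By Lemma~\ref{lm:hull}, $V$ has real roots $v_1\le\dots\le v_r$ and $\nu$ is supported on $\bR$. In the upper half-plane, $C=C_\nu$ is the branch of $(V/Q)^{1/k}$ asymptotic to $1/z$. So $\nu$ is unique, has no atoms, and depends continuously on $V$. On the real axis, $\arg C=-\pi\xi$, where
$$\xi(x)=\tfrac1k\bigl(\#\{b>x:Q(b)=0\}-\#\{j:v_j>x\}\bigr)\in[0,1].$$
Put $M_j(V)=\nu((-\infty,v_j])$ and $M=(M_1,\dots,M_r)$.

Suppose that $(Q,V)$ is admissible. A closed upper half-neighborhood of $v_j$ is a flat sector of angle $\pi(1+1/k)<2\pi$ on which $u_\nu$ is affine, so it contains at most one exit. The same holds below. Hence $v_j$ has exactly two exits, one in each open half-plane. The rays stay in these half-planes, since $y\,\partial_yu_\nu>0$ for $y\ne0$. Consequently $F_j=\pm2\pi iM_j$ modulo $2\pi i$.

\emph{Step 2. The distribution of $M$.} By Proposition~\ref{pr:equi} we may use the operator $\dq S=(QS)^{(k)}$. Br\"and\'en \cite[Theorem 1.3, Example 1.4]{Br} proved the following for it. All Van Vleck and Stieltjes polynomials have real roots, $V$ and $S$ are coprime, and each of the $N_n$ ways to interleave $r$ roots of $V$ with $n$ roots of $S$ occurs for exactly one Van Vleck polynomial. Letting $n\to\infty$ and using Lemma~\ref{lm:limit}, we find that $M_*\mu_Q$ is $r!$ times the Lebesgue measure on the simplex $0\le M_1\le\dots\le M_r\le1$.

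\emph{Step 3. The map $M$ is injective on admissible $V$.} Suppose that $M(V)=M(\tilde V)$ and $V\ne\tilde V$, and mark the objects attached to $\tilde V$ by tildes. The function $\phi(z)=\int\arg(z-x)\,d(\nu-\tilde\nu)(x)$ is harmonic in the upper half-plane, is continuous in its closure, and vanishes at infinity. It satisfies
$$\phi(x)=\pi(\nu-\tilde\nu)((x,\infty))\ \text{ on }\bR,\qquad D:=C-\tilde C=\phi_y+i\phi_x .$$
We may assume that $\max\phi>0$. Let $J\subset\bR$ be a connected component of the set where the maximum is attained, and let $x\in J$.

If $v_j\le x\le\tilde v_j$ for some $j$, then $M_j=\tilde M_j$ gives $\phi(x)\le0$. So this never happens, and therefore $\xi\le\tilde\xi$ near $x$. By Hopf's lemma, $D$ does not tend to $0$ at $x$, and $D(x)<0$ if $Q(x)\ne0$. If $V(x)=0$, then $\tilde C(x)>0$, so $\xi=\tilde\xi=0$ on both sides of $x$. This is impossible, because $\xi$ jumps at $x$. Similarly, $\tilde V(x)=0$ would give $\xi=\tilde\xi=1$ on both sides. Hence $g=C/\tilde C$ is holomorphic near $x$, with $g(x)\ne0,1$. On the real axis near $x$ its argument is the constant $\pi(\tilde\xi-\xi)\in[0,\pi]$.

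Suppose that this constant is positive. Then the one-sided limits $\theta_\pm$ at $x$ of $\arg D=\arg(g-1)-\pi\tilde\xi$ lie in $(-\pi,\pi)$. If $Q(x)\ne0$, this contradicts $D(x)<0$. If $Q(x)=0$, then $\theta_-=\theta_+-\pi/k$, whereas a maximum of $\phi$ requires $\theta_-\ge0\ge\theta_+$.

So $g$ is real and different from $1$ on an interval around $J$. There $\phi_x=(g-1)\Im\tilde C$ does not change sign, so $\phi$ is monotone. Then the maximum is attained on an interval larger than $J$, a contradiction.

\emph{Step 4. Conclusion.} By Lemma~\ref{lm:local}, near $V_0$ the set $K_Q$ is $F^{-1}(i\bR^r)$, and $F$ is injective on it by Step 3. So $F$ is a finite holomorphic map near $V_0$. Its degree is $1$, because no open subset of $i\bR^r$ lies in a proper analytic set. Thus $F$ is a local coordinate system. By Proposition~\ref{pr:polar}, $\mu_Q$ is carried by admissible $V$, and \eqref{eq:density} follows from Steps 2 and 3.
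\end{proof}

\section{On closed positive currents supported on $\K$}\label{s:cur}

Let $p_0$ be admissible. By Lemma~\ref{lm:indep}, the functions $x_{j,s}$ with $s\ge1$ are part of a coordinate system on $X$. Subtract imaginary constants so that $p_0$ is the origin. We work in a small neighborhood $U'+iU''$, with $U'$ and $U''$ convex.

By Lemma~\ref{lm:local}, $\K$ is a polyhedral set in these coordinates. Its \emph{facets} are obtained by choosing, for each $j$, the two indices $s,s'$ at which $\max\Re x_{j,\cdot}$ is attained. On a facet put $F_j=x_{j,s}-x_{j,s'}$. The facet is an open subset of $\{\Re F=0\}$ and is foliated by the complex \emph{leaves} $F=\mathrm{const}$. A \emph{wall} is a face where one maximum is attained three times and each of the others twice. Put
$$T_0=dd^cg_1\wedge\dots\wedge dd^cg_r .$$
This closed positive current is supported on $\K$. On each facet it is integration over the leaves against the measure $(2\pi)^{-r}|d\Im F_1\wedge\dots\wedge d\Im F_r|$.

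\begin{lemma}\label{lm:rigid}
Let $T$ be a closed positive $(r,r)$-current near $p_0$, supported on $\K$. Then $T$ has no mass outside the facets, and $T=\tau T_0$, where $\tau$ is a positive measure depending only on the variables $\Im x_{j,1}$ with $s_j=2$. Conversely, every current of this form is closed.
\end{lemma}

\begin{proof}
We start with the usual support argument, cf.\ \cite[III.2]{De}. Let $f$ be smooth and real, and let $\chi$ be smooth with compact support and $\chi'(0)=1$. Letting $\eps\to0$ in $d(\eps\chi(f/\eps)T)=\chi'(f/\eps)\,df\wedge T$, we see that $df\wedge T$ has no mass on $\{f=0\}$. By bidegree, the same holds for $\partial f\wedge T$ and $\bar\partial f\wedge T$. A nonzero $(r,r)$-form cannot be divisible by $r+1$ independent $(1,0)$-forms. So $T$ has no mass outside the facets.

On a facet $\sigma$, the current $T$ is divisible by all $dF_j$ and $d\bar F_j$. Since it is closed, it equals $\tau_\sigma T_0$ there, where $\tau_\sigma$ is a measure depending only on $\Im F$. We regard $\tau_\sigma$ as a distribution on $U''$.

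Consider a wall where the $j$-th maximum is attained at $s,s',s''$. Three facets meet along it. Let $T_0^1,T_0^2,T_0^3$ be the parts of $T_0$ on them, and let $\tau_1,\tau_2,\tau_3$ be the corresponding distributions. Near the wall, the currents $dT_0^i$ are obtained by multiplying one and the same current by
$$\pm d\Im(x_{j,s}-x_{j,s'}),\qquad\pm d\Im(x_{j,s'}-x_{j,s''}),\qquad\pm d\Im(x_{j,s''}-x_{j,s}).$$
They are pairwise independent, and their sum is zero because $T_0$ is closed. Therefore the equation $0=dT=\sum\tau_i\,dT_0^i$ forces $\tau_1=\tau_2=\tau_3$.

Any two facets are joined by a chain of walls, so all $\tau_\sigma$ are equal to one distribution $\tau$. It depends only on $\Im F$ for every choice of facet, hence only on the stated variables. Conversely, $\tau T_0$ is a product of closed currents in separate groups of variables.
\end{proof}

In particular, $T_0$ has no mass outside the facets. By \eqref{eq:int} and the proof of Lemma~\ref{lm:local}, changing the base point or the chosen rays changes $F$ by a constant and by a triangular integer matrix with diagonal entries $\pm1$. So $T_0$ is a well-defined current on all of $X$.

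For $T$ as in Lemma~\ref{lm:rigid}, the total variation $|T-r!\,T_0|$ is locally equal to $|\tau-r!|\,T_0$. \emph{It is therefore again a closed positive current supported on $\K$.} The next lemma, a maximum principle of the kind used for analytic multifunctions \cite{Sl}, shows where to look for it.

\begin{lemma}\label{lm:reach}
Let $\Theta\ne0$ be a closed positive $(r,r)$-current on $X$ supported on $\K$. Then $\supp\Theta$ contains a pair $(Q,V)$ in which $Q$ has real roots.
\end{lemma}

\begin{proof}
Let $h$ be the discriminant of $QV$, so that $X=\{h\ne0\}$. Put
$$\Phi(Q)=\sup\{\log|h(Q,V)|:(Q,V)\in\supp\Theta\},$$
with $\sup\emptyset=-\infty$. By Lemma~\ref{lm:hull}, $\Phi$ is upper semicontinuous. It suffices to show that $\Phi$ is psh. Indeed, $\Phi\not\equiv-\infty$, and the polynomials with real simple roots form an open subset of $\bR^l$, which is not pluripolar.

Let $D$ be a closed disc in a complex line of $Pol_l$, and let $f$ be a polynomial on $Pol_l$ with $\Phi<\Re f$ on $\partial D$. The function $\psi=\max(|he^{-f}|-1,0)$ is psh and vanishes near $\{h=0\}$. So $\psi\Theta$ extends by zero to $Pol_l\times Pol_r$, and $dd^c(\psi\Theta)\ge0$.

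Restrict $Q$ to a bounded neighborhood of $D$, and put $\Pi_L(Q,V)=Q+LV$ for a small linear map $L:\bC^r\to\bC^l$. Near $D$, the push-forward $(\Pi_L)_*(\psi\Theta)$ is a nonnegative psh function, and it vanishes near $\partial D$. By the maximum principle on $D$ and on its small translates, it vanishes on a neighborhood of $D$ independent of $L$. Thus $\psi\Theta\wedge\Pi_L^*(\mathrm{vol})=0$ over a neighborhood of $D$, for all small $L$. The average over $L$ of the forms $\Pi_L^*(\mathrm{vol})$ is a strictly positive $(l,l)$-form, so $\psi\Theta=0$ there. Hence $\Phi\le\Re f$ on $D$, as required.
\end{proof}

\section{Proving Theorems~\ref{th:main} and~\ref{th:density}}

\subsection*{Convergence}
Take any limit family $\{\mu_Q\}$, and use the operators $\dq S=(QS)^{(k)}$, with $Q\in Pol_l$. For them $\lambda_n$ does not depend on $Q$, and the components of $R_n$ are polynomials in $(Q,V)$ of degrees at most $n+1,\dots,n+r$. Let $T_n$ be $1/N_n$ times the current of integration over the cycle $\{R_n=0\}$. By B\'ezout's theorem these currents have locally bounded mass. After passing to a further subsequence, $T_n$ converges to a closed positive current $T$, which is supported on $\K$ by Lemma~\ref{lm:limit}. If $\Pi(Q,V)=Q$, then for every continuous $f$ with compact support
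\begin{equation}\label{eq:slice}
\Pi_*(fT)(Q)=\int f(Q,V)\,d\mu_Q(V).
\end{equation}

Let $p_0=(Q_0,V_0)$ be admissible, where $Q_0$ has real roots. By Proposition~\ref{pr:real}, near $p_0$ there is a single facet, and $(Q,F)$ is a coordinate system. Write $T=\tau T_0$. By \eqref{eq:slice}, in the coordinates $F$ the measure $\mu_Q$ is $(2\pi)^{-r}\tau$ for almost all $Q$ near $Q_0$, and by continuity for $Q=Q_0$. Proposition~\ref{pr:real} now gives $\tau=r!$.

So the closed positive current $|T-r!\,T_0|$ on $X$ vanishes near every pair in which $Q$ has real roots. By Lemma~\ref{lm:reach} it vanishes identically:
\begin{equation}\label{eq:TT}
T=r!\,T_0\quad\text{on }X .
\end{equation}
It follows from \eqref{eq:slice} that, near an admissible pair,
$$\mu_Q=r!\,dd^cg_1(Q,\cdot)\wedge\dots\wedge dd^cg_r(Q,\cdot)$$
for almost all $Q$. Both sides are continuous in $Q$, the right side by the Bedford--Taylor continuity theorem. So the formula holds for all $Q$.

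By Proposition~\ref{pr:polar} and Theorem~\ref{th:crit}, this formula determines $\mu_Q$ whenever $Q$ has simple roots. By continuity it determines $\mu_Q$ for every $Q$. Hence there is only one limit family, and Proposition~\ref{pr:equi} gives Theorem~\ref{th:main}(i). We have also proved parts (1) and (2) of Theorem~\ref{th:density}.

\subsection*{Transversality}
For $p\in X$ let $A(p)=\lim_{\eps\to0}A_\eps$. The function $A$ is smooth on $X$, as one sees by a change of variable which translates small discs around the roots of $QV$. For fixed $Q$ it is strictly psh in $V$, as in the proof of Lemma~\ref{lm:compare}.

Since $I_\eps(\nu_S)$ is psh, $dd^c(I_\eps(\nu_S)T_n)\ge0$. By Lemma~\ref{lm:limit} and the uniqueness in Theorem~\ref{th:crit}, these inequalities pass to the limit on $X$ and give $dd^c(I_\eps(\nu_p)T)\ge0$. Letting $\eps\to0$ and using Lemma~\ref{lm:energy}, we obtain $dd^cA\wedge T\le0$.

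By \eqref{eq:TT}, $dd^cA\le0$ along all leaves. An admissible point $p_0$ lies in the closure of each of its facets. So for each facet $dd^cA\le0$ on $\ker dF(p_0)$, and this kernel contains no nonzero vector tangent to the fiber $Q=\mathrm{const}$. Thus $F$ restricts to a local coordinate system on the fiber. Together with Lemma~\ref{lm:local} and part (2), this proves Theorem~\ref{th:density}(3).

\subsection*{The support}
Theorem~\ref{th:density}(1) gives $\supp\mu_Q\subset\Gamma_Q$. Conversely, let $p_0=(Q_0,V_0)$ be admissible. Near $p_0$ all leaves are graphs of maps $Q\mapsto V$ whose derivatives have norm at most some constant $\kappa$. For small $\eta>0$ put
$$f=\chi\Bigl(\sqrt{\|V-V_0\|^2+\eta^2}+\kappa\|Q-Q_0\|\Bigr),$$
where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,2\eta]$, and vanishes on $[3\eta,\infty)$. Along a leaf, $f$ does not increase as $Q$ moves radially away from $Q_0$. The continuous function $\phi=\Pi_*(fT)$ satisfies $d\phi=\Pi_*(df\wedge T)$, so it does not increase radially either. By \eqref{eq:TT} and transversality, $\phi\not\equiv0$. Hence $\int f\,d\mu_{Q_0}=\phi(Q_0)>0$. Since $\eta$ is arbitrarily small, $V_0\in\supp\mu_{Q_0}$. This proves Theorem~\ref{th:main}(ii). \qed

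\begin{proof}[Proof of Corollary~\ref{cor:heun}]
There is only one zero, so the proof of Lemma~\ref{lm:local} applies near every $t$ with $Q(t)\ne0$, including those with a single exit. It gives $G=\max_s\Re\pi_{1,s}$ locally. Hence $\frac1{2\pi}\Delta G=\mu_Q$ off the roots of $Q$, and there the support is locally the corner locus of finitely many harmonic functions. The function $G$ is bounded near the roots of $Q$, so it extends subharmonically and $\Delta G$ has no atoms at them. Neither has $\mu_Q$, by Theorem~\ref{th:density}(1). So the two measures agree.

Take a closed curve which avoids $\supp\mu_Q$ and the roots of $Q$. For $t$ on this curve, the ray from $t$ is unique, depends continuously on $t$, and avoids the roots of $Q$. Sliding along these rays moves the curve into a neighborhood of infinity. So the curve has the same winding number about all roots of $Q$. Consequently the roots lie in one component of the union of $\supp\mu_Q$ with the set of roots. None of them is isolated in this union, so they all belong to $\supp\mu_Q$.
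\end{proof}

\section{Final remarks}

\noindent{\bf 1.} Borcea and Shapiro \cite[Problem 2]{BSh} asked for the asymptotic distribution in $\bC$ of the roots of all Van Vleck polynomials of a generalized Lam\'e equation. By Theorem~\ref{th:main}, this distribution exists for every operator \eqref{eq:op} and equals $\int\nu_V\,d\mu_Q(V)$, where $\nu_V$ is the root-counting measure of $V$.

\medskip
\noindent{\bf 2.} If $Q$ has multiple roots, Theorem~\ref{th:main}(i) identifies $\mu_Q$ only as the limit of the explicit measures of Theorem~\ref{th:density}. Part (1) of that theorem can then fail. For example, if $Q=z^l$, then $\mu_Q$ is the point mass at $z^r$.

\medskip
\noindent{\bf 3.} For $r=1$, Shapiro \cite[Conjecture 1]{Sh2} conjectures that the limit exists, depends only on $Q$, has one-dimensional support, and has the exterior potential computed in that paper. These assertions follow from Corollary~\ref{cor:heun} together with the exterior asymptotics of \cite{Sh2}. He also conjectures that the support is a tree whose leaves are the roots of $Q$. For $k=2$ the tree is described in \cite{STT}. For $k\ge3$ we have not proved this part: our arguments do not exclude cycles in $\Gamma_Q$. A natural form of the question for all $r$ is the following.

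\begin{problem}
Let $Q$ have simple roots. Is $\Gamma_Q$ polynomially convex and contractible?
\end{problem}

\end{document}
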